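\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\res}{res}
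\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Gr}{Gr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Parabolic $G$-bundles with three or more marked points]{Counting parabolic principal $G$-bundles with nilpotent sections over $\mathbb{P}^1$ with three or more marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a split reductive group $G$ and a principal $G$-bundle on the projective line over $\mathbb{F}_q$. We count nilpotent sections of the adjoint bundle together with compatible parabolic structures at $r$ points. For $r=2$, Singh showed that the count is an explicit polynomial in $q$. Firstly, we extend his formula to $r=3$ for every group and every bundle, and to all $r$ under a condition on the bundle. Secondly, for every $r\geq3$ we determine the module spanned by these counts for the groups $GL_n$: after inverting $q$ and the $q^j-1$, it is spanned by the counting functions of all schemes of finite type over $M_{0,r}$. With rational coefficients, these functions are also obtained from symplectic and orthogonal groups.
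\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Schiffmann's count of stable Higgs bundles on a curve over a finite field \cite{Sch} rests on counting vector bundles with a nilpotent endomorphism. Mellit \cite{Mel} added parabolic structures at any number of points. For a split reductive group $G$, Singh \cite{Sin} treated $\PP$ with two marked points. He showed that on each $G$-bundle the number of nilpotent sections with compatible parabolic structures is a power of $q$ times a sum of point counts of generalized Steinberg varieties, and hence a polynomial in $q$. His method stops at two points, because sections of $\cO(1)$ cannot take arbitrary values at three, and he raises the problem of more points.

Earlier results with more points either sum over the underlying bundles, as in \cite{Mel} and in the work of Jakob and Yun \cite{JY}, or concern special bundles, such as the trivial $G$-bundle in \cite{Nam}. The closest work on a fixed bundle is due to Letellier \cite{Let}. He expresses the number of geometrically indecomposable parabolic structures on a vector bundle through counts of the kind studied here. He proves that this number is a polynomial in $q$, independent of the position of the points, for bundles of the form $\cO(a)^m\oplus\cO(b)^n$.

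In this paper we prove two theorems on a fixed bundle. Theorem \ref{formula} extends Singh's counting formula to three points for all $G$ and all bundles, and to $r$ points for a class of bundles. Theorem \ref{universal} says exactly which functions the counts span for the groups $GL_n$, for every $r\geq 3$. The answer is governed by the smallest gap between distinct degrees in the splitting of the bundle. Gaps at least $r-1$ give only polynomials. Gaps at least $r-2$ give the point counts of all schemes of finite type over $\Z$. Gaps at least $r-3$ give, in addition, arbitrary algebraic dependence on the marked points. In particular, polynomiality for all bundles holds exactly when $r\leq2$. This contrasts with Mellit's sums over bundles, which are rational functions of $q$.

The proof has three steps. The first is a finite Fourier transform combined with Serre duality, a device used for related counts in \cite{Let} and \cite{MS}. For $GL_n$ it leads to chains of $k[x]$-modules. In the second step we show that each marked point can be used to measure the Jordan types of the members of a flag of modules modulo a chosen member. In the third step we read these types as relative positions of lattices and recover the matroid strata of \cite{GGMS}. The form of the universality statement and its coefficient ring are taken from Belkale and Brosnan \cite{BB}. The encoding of equations by matroids is the classical idea of von Staudt and Mn\"ev \cite{Mn}.

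\section{Preliminaries}
\begin{convention}
Throughout, $k$ is a finite field with $q$ elements, of any characteristic, and $|X|$ is the number of $k$-points of $X$. We write $[N]=\{1,\dots,N\}$ and
\[
R=\Z\big[q^{\pm1},\,(q^j-1)^{-1}:j\geq1\big].
\]
In an $R$-linear combination, the coefficients depend neither on $k$ nor on the marked points.
\end{convention}

\subsection{Groups and bundles}
We follow the notation of \cite{Sin}. Thus $G$ is split connected reductive, with split maximal torus $T$, simple roots $\Pi$, Weyl group $W$ and standard parabolic subgroups $P_J$, $J\subset\Pi$. The set of minimal length representatives of $W_{J'}\backslash W/W_J$ is $D_{J',J}$. The Lie algebra of a parabolic subgroup $P$ is $\fp$.

The $G$-bundles over $\PP$ are the bundles $\cE_\mu$ attached to dominant cocharacters $\mu$. Let $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ be the decomposition by the sign of the $\mu$-weight. Let $L_\mu$ and $U_\mu$ be the Levi and unipotent subgroups with Lie algebras $\fg^0$ and $\fg^+$, and let $\Pi_\mu$ be the set of simple roots of $L_\mu$. Then
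\[
H^0(\ad\cE_\mu)=\fg^0\oplus H^0(\ad^+),\qquad
\ad^+=\bigoplus_{\langle\alpha,\mu\rangle>0}\fg_\alpha\otimes\cO(\langle\alpha,\mu\rangle).
\]
As in \cite[Section 6.2]{Sin}, a section is nilpotent exactly when its $\fg^0$-component is nilpotent. Put $d_\mu=\dim H^0(\ad^+)=\dim\aut(\cE_\mu)-\dim L_\mu$.

\begin{fact}[see {\cite[Section 6.3]{Sin}}]\label{fixed}
The parabolic $k$-subgroups of type $J$ containing $\mu(\gm)$ form the disjoint union of the $L_\mu(k)$-conjugacy classes of the groups $wP_Jw^{-1}$, $w\in D_{\Pi_\mu,J}$. The map $P\mapsto P\cap L_\mu$ identifies the class indexed by $w$ with the set of parabolic $k$-subgroups of $L_\mu$ of type $\Pi_\mu\cap wJ$.
\end{fact}

\subsection{Modules}
A \emph{module} is a finite-dimensional $k[x]$-module on which $x$ is nilpotent. Its \emph{type} is the partition formed by the sizes of its Jordan blocks.

\begin{fact}[{\cite[Chapter II, Section 4]{Mac}}]\label{hall}
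In a module of type $\lambda$, the number of submodules of type $\nu$ with quotient of type $\sigma$ is a polynomial $g^\lambda_{\sigma\nu}\in\Z[q]$. We have $g^\lambda_{\sigma\nu}=g^\lambda_{\nu\sigma}$ and $g^{\sigma+\nu}_{\sigma\nu}=1$.
\end{fact}
The last equality holds because this Hall polynomial has degree $0$ and its leading coefficient, a Littlewood--Richardson number, is $1$. By Fact \ref{hall}, the number of flags of submodules whose subquotients have given dimensions is a polynomial in $q$, and it does not depend on the order of these dimensions.

\subsection{Counting functions}
For $r\geq3$, let $M_{0,r}$ be the affine $\Z$-scheme of tuples $\bp=(0,\infty,1,p_4,\dots,p_r)$ of distinct points of $\PP$. In particular $M_{0,3}=\operatorname{Spec}\Z$. A scheme $X$ of finite type over $M_{0,r}$ defines a function $(k,\bp)\mapsto|X_\bp|$, where $\bp\in M_{0,r}(k)$ and $X_\bp$ is the fibre. Let $\Mot(M_{0,r})$ be the $R$-span of these functions. It contains the $R$-span $\Mot(\Z)$ of the functions $(k,\bp)\mapsto|X|$, where $X$ is of finite type over $\Z$.

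\section{Main Results}
Let $\bp=(p_1,\dots,p_r)$ be distinct $k$-points of $\PP$ and let $\bJ=(J_1,\dots,J_r)$ be subsets of $\Pi$. We trivialize the fibres of $\cO(1)$ at the $p_i$, which identifies the fibres of $\ad\cE_\mu$ with $\fg$. Let $\cT_\mu(\bp;\bJ)$ be the scheme of tuples $(\Psi,P_1,\dots,P_r)$, where $\Psi$ is a nilpotent section of $\ad\cE_\mu$, $P_i$ is a parabolic subgroup of type $J_i$, and $\Psi(p_i)\in\fp_i$. For $r=2$ this is the scheme $\mathcal{T}rip_\mu$ of \cite{Sin}.

\subsection{The counting formula}
\begin{definition}
Let $\gap(\mu)$ be the least positive value of $\langle\alpha,\mu\rangle$ on roots $\alpha$, and $\infty$ if there is none. We call $\mu$ \emph{$r$-admissible} if $\langle\alpha+\beta,\mu\rangle\geq r-1$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots of $\fg^+$.
\end{definition}
Every $\mu$ is $r$-admissible when $r\leq3$. Consider the $\fg^0$-module
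\[
\Xi=H^0\big((\ad^+)^*\otimes\Omega^1(p_1+\dots+p_r)\big)\cong\bigoplus_{\langle\alpha,\mu\rangle>0}\fg_\alpha^*\otimes H^0\big(\cO(r-2-\langle\alpha,\mu\rangle)\big).
\]
Let $\cS_\mu(\bp;\bJ)$ be the scheme of tuples $(x,\xi,P_1,\dots,P_r)$ such that
\begin{itemize}
\item $x\in\fg^0$ is nilpotent, $\xi\in\Xi$, and $x\cdot\xi=0$;
\item $P_i$ is a parabolic subgroup of type $J_i$ containing $\mu(\gm)$;
\item $x\in\fp_i$, and the linear form $\res_{p_i}\xi$ vanishes on $\fp_i\cap\fg^+$.
\end{itemize}

\begin{theorem}\label{formula}
If $\mu$ is $r$-admissible, in particular if $r\leq3$, then
\[
|\cT_\mu(\bp;\bJ)|=q^{d_\mu}\,|\cS_\mu(\bp;\bJ)|.
\]
\end{theorem}
The proof is in Section \ref{fourier}. Let $St_L(J_1,\dots,J_r)$ denote the $r$-fold Steinberg variety of a reductive group $L$. It parametrizes a nilpotent element together with $r$ parabolic subgroups of the given types whose Lie algebras contain it.

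\begin{corollary}\label{large}
If $\gap(\mu)\geq r-1$, then
\[
|\cT_\mu(\bp;\bJ)|=q^{d_\mu}\sum_{w_i\in D_{\Pi_\mu,J_i}}|St_{L_\mu}(\Pi_\mu\cap w_1J_1,\dots,\Pi_\mu\cap w_rJ_r)|.
\]
If $\gap(\mu)\geq r-2$, then $|\cT_\mu(\bp;\bJ)|$ does not depend on $\bp$.
\end{corollary}
\begin{proof}
In both cases $\mu$ is $r$-admissible. In the first case $\Xi=0$, and we apply Fact \ref{fixed}. In the second case $\xi$ is a constant linear form times a fixed nowhere vanishing section. All its residues are nonzero multiples of this form, so the definition of $\cS_\mu$ does not involve $\bp$.
\end{proof}
For $r=2$ the first hypothesis always holds, and we recover \cite[Corollary 3.2.1]{Sin}.

\begin{example}
Let $r=3$ and let $\mu$ be regular. Then $x=0$, and
\[
|\cT_\mu(\bp;\bJ)|=q^{d_\mu}\sum_{w_i\in W/W_{J_i}}q^{a(w_1,w_2,w_3)},
\]
where $a(w_1,w_2,w_3)$ is the number of simple roots $\alpha$ with $\langle\alpha,\mu\rangle=1$ that are roots of none of the groups $w_iP_{J_i}w_i^{-1}$. For $\cO(1)\oplus\cO$ with three full flags this is $q^2(q+7)$. Sorting the sections of $\cO(1)$ by their zeros gives the same number, $(q+1)^3+3(q-1)(q+1)+(q-1)(q-2)$.
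\end{example}

\subsection{The span of the counts}
Let $\sC_r(g)$ be the $R$-span of the functions $(k,\bp)\mapsto|\cT_\mu(\bp;\bJ)|$ for all groups $GL_n$, all $\bJ$, and all $\mu$ with $\gap(\mu)\geq g$.

\begin{theorem}\label{universal}
Let $r\geq3$ and $g\geq1$.
\begin{enumerate}[(i)]
\item If $g\geq r-1$, then $\sC_r(g)=R$.
\item If $g=r-2$, then $\sC_r(g)=\Mot(\Z)$.
\item If $g\leq r-3$, then $\sC_r(g)=\Mot(M_{0,r})$.
\end{enumerate}
In each case the $r$-admissible $\mu$ already span. In particular, $\sC_r(1)=\Mot(M_{0,r})$ for every $r\geq3$.
\end{theorem}

\begin{corollary}\label{classical}
Let $G$ be one of $GL_n$, $Sp_{2n}$, $SO_{2n+1}$, $SO_{2n}$.
\begin{enumerate}[(i)]
\item Let $r\geq3$ and let $X$ be of finite type over $M_{0,r}$. If $n$ is large in terms of $X$, then $|X_\bp|$ is an $(R\otimes\mathbb{Q})$-linear combination of counts $|\cT_\mu(\bp;\bJ)|$ for the single group $G$.
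\item Let $r=3$. For every large $n$ there are $\mu$ and $\bJ$ such that $|\cT_\mu(\bp;\bJ)|$ is not polynomial in $q$ on the residue classes of any modulus, even after finitely many characteristics are excluded.
\end{enumerate}
\end{corollary}
These are proved in Sections \ref{vector} and \ref{lattices}.

\begin{remark}
The proof uses partial flags and bundles of very large rank. It does not determine the least rank in which polynomiality fails, nor the span of the counts with all $J_i$ empty.
\end{remark}

\section{The Fourier transform}\label{fourier}
Here we prove Theorem \ref{formula}. Fix a nontrivial additive character $\psi$ of $k$. For $y\in\fg$, let $f_J(y)$ be the number of parabolic $k$-subgroups $P$ of type $J$ with $y\in\fp$. For $x\in\fg^0$ and $\eta\in(\fg^+)^*$, put
\[
\hat f_J(x,\eta)=\frac1{|\fg^+|}\sum_{u\in\fg^+}f_J(x+u)\,\psi(\eta(u)).
\]
Let $\fg^{++}$ be the sum of the root spaces $\fg_{\alpha+\beta}$, where $\alpha$ and $\beta$ are roots of $\fg^+$.

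\begin{lemma}\label{local}
Assume that $\eta(\fg^{++})=0$. If $\eta([x,\fg^+])\neq0$, then $\hat f_J(x,\eta)=0$. Otherwise $\hat f_J(x,\eta)$ is the number of $P\supset\mu(\gm)$ of type $J$ with $x\in\fp$ and $\eta(\fp\cap\fg^+)=0$.
\end{lemma}
\begin{proof}
Let $u_\alpha(t)$ be a root subgroup of $U_\mu$, with tangent vector $e_\alpha$. Since root strings are unbroken,
\[
\Ad(u_\alpha(t))(x+u)\equiv x+u+t[e_\alpha,x]\pmod{\fg^{++}}.
\]
As $f_J$ is invariant under conjugation, $\hat f_J(x,\eta)=\psi(t\eta([e_\alpha,x]))\hat f_J(x,\eta)$ for all $t\in k$. This proves the first claim.

In the remaining case, the same congruence shows that the function $x+u\mapsto\eta(u)$ on $x+\fg^+$ is $U_\mu(k)$-invariant. Hence the sum of $\psi(\eta(u))$ over those $u$ with $x+u\in\fp$ depends only on the $U_\mu(k)$-orbit of $P$. By the Bruhat decomposition, each orbit contains a subgroup $P\supset\mu(\gm)$. It is unique, being the limit of every point of the orbit under $\mu(t)$, $t\to0$. By Fact \ref{fixed}, the orbit has $|\fg^+|/|\fp\cap\fg^+|$ elements. For this $P$ the space $\fp$ is graded, so $x+u\in\fp$ if and only if $x\in\fp$ and $u\in\fp$. The orbit therefore contributes $1$ if $x\in\fp$ and $\eta(\fp\cap\fg^+)=0$, and $0$ otherwise.
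\end{proof}

Since $H^1(\ad^+)=0$, the cokernel of the evaluation map $H^0(\ad^+)\to(\fg^+)^r$ is $H^1(\ad^+(-\sum p_i))$. By Serre duality, $\xi\mapsto(\res_{p_i}\xi)_i$ identifies $\Xi$ with the annihilator of the image. Orthogonality of characters gives
\[
|\cT_\mu(\bp;\bJ)|=\sum_x\sum_{u\in H^0(\ad^+)}\prod_if_{J_i}(x+u(p_i))
=q^{d_\mu}\sum_x\sum_{\xi\in\Xi}\prod_i\hat f_{J_i}(x,\res_{p_i}\xi),
\]
where $x$ runs over the nilpotent elements of $\fg^0$. Because $\mu$ is $r$-admissible, every residue vanishes on $\fg^{++}$. Because $\xi$ is determined by its residues, they all vanish on $[x,\fg^+]$ if and only if $x\cdot\xi=0$. Lemma \ref{local} now gives Theorem \ref{formula}.\qed

\section{The case of vector bundles}\label{vector}
\subsection{Strategy of the proof}
Part (i) of Theorem \ref{universal} follows from Corollary \ref{large} and Fact \ref{hall}, since the sizes of nilpotent orbits are polynomials in $q$ and the count for $GL_1$ is $1$. The inclusions $\subset$ in (ii) and (iii) hold because $\cS_\mu$ is defined over $\Z$ in the first case, and $\cT_\mu$ is defined over $M_{0,r}$.

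It remains to prove the opposite inclusions. We rewrite Theorem \ref{formula} as a sum over chains of modules. By taking linear combinations, we first make the maps in the chain injective and then prescribe the types of certain quotients. All cocharacters that occur will be $r$-admissible.

\subsection{Chains}
A \emph{chain} is a diagram of modules $\cM=(M_1\xrightarrow{\xi_1}M_2\to\dots\to M_m)$. We write $\dim\cM=\sum\dim M_j$, and $\xi$ for the induced endomorphism of $\bigoplus M_j$, which is zero on $M_m$. Functions on isomorphism classes of chains carry the associative Hall product
\[
(f*f')(\cM)=\sum_{\cM'\subset\cM}f(\cM')f'(\cM/\cM').
\]
Define functions $h_n$ and $e_n$, supported on chains of dimension $n$, by
\[
h_n(\cM)=\begin{cases}1&\text{if }\xi=0,\\0&\text{otherwise,}\end{cases}\qquad
e_n(\cM)=\begin{cases}\prod_jq^{\binom{\dim M_j}{2}}&\text{if }x=0,\\0&\text{otherwise.}\end{cases}
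\]
For a sequence $\alpha$ of nonnegative integers, put $h_\alpha=h_{\alpha_1}*h_{\alpha_2}*\cdots$ and define $e_\alpha$ likewise. Let $\cH$ be the $R$-span of the $h_\alpha$. The values of its elements do not change if we add zero terms at an end of the chain or rescale an arrow.

\begin{lemma}\label{eh}
The $e_\alpha$ also span $\cH$.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_a(-1)^ae_a*h_{n-a}=0$ for $n>0$, since this relation expresses each family recursively through the other. On a chain of dimension $n$, the sum equals
\[
\prod_j\ \sum_{\im\xi_{j-1}\subset M'_j\subset\ker(x|M_j)}(-1)^{\dim M'_j}q^{\binom{\dim M'_j}{2}}.
\]
For the first $j$ with $M_j\neq0$, the factor is $\sum_a(-1)^aq^{\binom a2}\binom ba_q$ with $b=\dim\ker(x|M_j)>0$. It vanishes by the $q$-binomial theorem.
\end{proof}

Let $\bn=(n_1,\dots,n_m)$ be nonnegative integers, not all zero. For $f_1,\dots,f_r\in\cH$, put
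\[
I_\bn(f_1,\dots,f_r)=\frac1{\prod_j|GL_{n_j}|}\sum_{\cM}\prod_{i=1}^rf_i(\cM),
\]
where $\cM$ runs over the chain structures on the spaces $M_j=k^{n_j}$. For $r\geq4$ we also need a variant $I_{\bn,u}$ with one marked arrow $\xi_u$. Here $\xi_u$ is a \emph{pencil}, that is, an element of $\Hom_{k[x]}(M_u,M_{u+1})\otimes H^0(\cO(1))$, and $f_i$ is evaluated on the chain whose $u$-th arrow is $\xi_u(p_i)$.

\begin{lemma}\label{chains}
We have $I_\bn(f_1,\dots,f_r)\in\sC_r(r-2)$ and $I_{\bn,u}(f_1,\dots,f_r)\in\sC_r(r-3)$.
\end{lemma}
\begin{proof}
We may assume that $f_i=h_{\alpha^i}$, where $\alpha^i$ is a composition of $\sum n_j$. Take the bundle $\bigoplus M_j\otimes\cO(b_j)$ with $b_j-b_{j+1}=r-2$, except that $b_u-b_{u+1}=r-3$ in the marked case. Then $b_j-b_{j+2}\geq r-1$, so the cocharacter is $r$-admissible. Under the trace pairing, the pairs $(x,\xi)$ in the definition of $\cS_\mu$ are exactly the chain structures above.

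A parabolic subgroup containing $\mu(\gm)$ is the stabilizer of a flag $F_\bullet$ of graded subspaces. The two conditions on it read $xF_a\subset F_a$ and $\xi F_a\subset F_{a-1}$, with $\xi$ evaluated at $p_i$. If the flag has steps $\alpha^i$, there are $h_{\alpha^i}(\cM)$ choices. Now apply Theorem \ref{formula}, noting that $|GL_n|$ is a unit of $R$.
\end{proof}

\subsection{Reduction to injective chains}
Fix an integer $\tau\geq1$. A \emph{strict flag} in a module $M$ is a sequence of subspaces $0=F_0\subset\dots\subset F_\tau=M$ with $xF_a\subset F_{a-1}$; repetitions are allowed. Write $F\leq F'$ if $F_a\subset F'_a$ for all $a$. The \emph{shape} of $F$ is $d=(\dim F_a/F_{a-1})_a$. In variables $s=(s_1,\dots,s_\tau)$, its \emph{weight} is
\[
\omega(F)=\omega_d=\prod_as_a^{d_a}q^{\binom{d_a}2}.
\]
Distinct comparable flags have distinct weights. By the definition of the Hall product,
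\begin{equation}\label{theta}
\Theta(\cM;s):=\sum_{\alpha\in\Z_{\geq0}^\tau}e_\alpha(\cM)s^\alpha=\sum\omega(F^1)\cdots\omega(F^m),
\end{equation}
where the last sum is over strict flags $F^j$ in $M_j$ with $\xi_j(F^j_a)\subset F^{j+1}_a$ for all $a$ and $j$.

\begin{lemma}\label{fractions}
Let $C$ be a nonempty finite totally ordered set with distinct nonzero weights $\omega(E)$ in a field. Put
\[
\gamma(C,E)=\prod_{E'\in C\setminus\{E\}}\frac{\omega(E')}{\omega(E)-\omega(E')}.
\]
For $\ell\geq1$, the sum of $\omega(E^1)\cdots\omega(E^\ell)$ over the sequences $E^1\leq\dots\leq E^\ell$ with image $C$ is $\sum_{E\in C}\gamma(C,E)\omega(E)^\ell$. For $\ell=0$ the latter expression equals $(-1)^{|C|-1}$.
\end{lemma}
\begin{proof}
Compare the coefficients of $z^\ell$ in the partial fraction expansion
\[
\prod_{E\in C}\frac{\omega(E)z}{1-\omega(E)z}=(-1)^{|C|}+\sum_{E\in C}\frac{\gamma(C,E)}{1-\omega(E)z}.\qedhere
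\]
\end{proof}

Let $I^{\mathrm{inj}}_\bn$ and $I^{\mathrm{inj}}_{\bn,u}$ be the parts of $I_\bn$ and $I_{\bn,u}$ in which all unmarked arrows are injective.

\begin{proposition}\label{injective}
We have $I^{\mathrm{inj}}_\bn(f_1,\dots,f_r)\in\sC_r(r-2)$ and $I^{\mathrm{inj}}_{\bn,u}(f_1,\dots,f_r)\in\sC_r(r-3)$.
\end{proposition}
\begin{proof}
Take $\tau=\sum n_j$ and $r$ independent sets of variables $s^{(1)},\dots,s^{(r)}$. By Lemma \ref{eh}, it suffices to treat the coefficients of the polynomial obtained by putting $f_i=\Theta(\,\cdot\,;s^{(i)})$.

Consider the category of modules with $r$ strict flags. The weight $\omega$ of an object is the product of the weights of its flags, the $i$-th being taken in the variables $s^{(i)}$. We use matrices indexed by isomorphism classes of objects of given dimensions. Let $\sS_n$ be diagonal with entries $\omega/|\aut|$. Let $\sK_{n,n'}$ count the morphisms from an object of dimension $n$ to one of dimension $n'$, and let $\sK^\rho_{n,n'}$ count those of rank $\rho$. By \eqref{theta}, the polynomial $I_\bn$ is the sum of the entries of
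\[
\sS_{n_1}\sK_{n_1,n_2}\sS_{n_2}\cdots\sK_{n_{m-1},n_m}\sS_{n_m}.
\]
For $I^{\mathrm{inj}}_\bn$ we replace $\sK_{n_j,n_{j+1}}$ by $\sK^{n_j}_{n_j,n_{j+1}}$. In the marked case the $u$-th factor instead counts the pencils whose value at $p_i$ respects the $i$-th flags for all $i$; we leave this factor untouched. By Lemma \ref{chains} and comparison of coefficients, it is enough to prove the following.

\emph{Claim.} Each $\sK^\rho_{n,n'}$ is a combination of products $\sK_{n,a_1}\sS_{a_1}\sK_{a_1,a_2}\cdots\sS_{a_t}\sK_{a_t,n'}$, $t\geq0$, whose coefficients are Laurent polynomials over $\Z$ in $q$ and the $s^{(i)}_a$.

We use induction on $\rho$. If $\rho=\min(n,n')$, subtract the terms of smaller rank from $\sK_{n,n'}$. Hence the assertion of the claim holds for the matrices
\[
\sT_\ell=\sK^\rho_{n,\rho}\,\sS_\rho\,(\sK^\rho_{\rho,\rho}\sS_\rho)^{\ell-1}\,\sK^\rho_{\rho,n'},\qquad\ell\geq1.
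\]
These count morphisms $\phi:(M,F)\to(M',F')$ of rank $\rho$ together with a factorization into a surjection, $\ell-1$ bijections and an injection. Such a factorization identifies each intermediate module with $\im\phi$. So the corresponding entry of $\sT_\ell$ is
\[
\sum_\phi\ \sum_{E^1\leq\dots\leq E^\ell\text{ in }Q_\phi}\omega(E^1)\cdots\omega(E^\ell),
\]
where $Q_\phi$ is the poset of $r$-tuples $E$ of strict flags in $\im\phi$ with $\phi(F)\leq E\leq F'\cap\im\phi$.

Lemma \ref{fractions} writes the inner sum as a combination of the powers $\omega(E)^\ell$. At $\ell=0$ this combination equals $\sum_C(-1)^{|C|-1}$, over the nonempty totally ordered subsets $C\subset Q_\phi$. This is $1$, because $Q_\phi$ has a greatest element. Thus, with $\sT_0=\sK^\rho_{n,n'}$, the sequence $(\sT_\ell)_{\ell\geq0}$ satisfies the linear recurrence with characteristic polynomial $\prod(z-\omega)$, where $\omega$ runs over the weights of all $r$-tuples of shapes of size $\rho$. Its constant term is an invertible monomial, so we can solve for $\sT_0$.
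\end{proof}

\subsection{Prescribing types}
For a chain $\cV=(V_1\to\dots\to V_m)$ and positive integers $\bl=(\ell_1,\dots,\ell_m)$, let $\cV[\bl]$ be the chain in which $V_j$ is repeated $\ell_j$ times, with identity maps between the copies. We fix the dimensions $n_j=\dim V_j$. A statement holds \emph{for rapidly decreasing $\bl$} if there is a constant $B$, depending only on $\bn$, such that it holds whenever
\[
\ell_j\geq B(1+\ell_{j+1}+\dots+\ell_m)\quad\text{for all }j.
\]

\begin{lemma}\label{types}
Let $\lambda_j$ be a partition of $n_j$ for each $j$. For rapidly decreasing $\bl$ there is $f\in\cH$ such that $f(\cV[\bl])$ is $1$ if each $V_j$ has type $\lambda_j$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Take $\tau=1+\max n_j$. By \eqref{theta} and Lemma \ref{fractions},
\[
\Theta(\cV[\bl];s)=\sum_{\bd=(d^1,\dots,d^m)}c_\bd\prod_j\omega_{d^j}^{\ell_j},\qquad c_\bd=\sum\prod_j\gamma(C_j,E_j).
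\]
In the last sum, $C_j$ is a totally ordered set of strict flags in $V_j$, the element $E_j\in C_j$ has shape $d^j$, and $\xi_j$ maps the flag $\max C_j$ into $\min C_{j+1}$. Note that $c_\bd$ does not depend on $\bl$.

Put $\epsilon_a=s_{a+1}/s_a$. If $E<E'$, then $\omega(E)/\omega(E')$ is a power of $q$ times a nonconstant monomial in the $\epsilon_a$. So each factor of $\gamma(C,E)$ is a power series in the $\epsilon_a$. Its constant term is $-1$ if $E'>E$, and $0$ if $E'<E$. The constant term of $c_\bd$ is therefore the sum of $\prod_j(-1)^{|C_j|-1}$ over the terms with $E_j=\min C_j$ for all $j$.

The kernel flag $(\ker x^a)_a$ is the greatest strict flag of a module. Adding it to $C_m$ or removing it shows that the sum over $C_m$ with given minimum $E_m$ vanishes, unless $E_m$ is the kernel flag. In that case the sum is $1$ and the condition on $\max C_{m-1}$ is automatic, so we may repeat the argument. Hence the constant term of $c_\bd$ is $1$ if the kernel flag of $V_j$ has shape $d^j$ for all $j$, and $0$ otherwise.

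Let $\Delta=\prod_j\prod_{d<d'}(1-\omega_d/\omega_{d'})$, where the inner product is over shapes of size $n_j$, ordered by their partial sums. Then $\Delta c_\bd$ is a polynomial in the $\epsilon_a$ with the same constant term as $c_\bd$, and its degree is bounded in terms of $\bn$. For rapidly decreasing $\bl$, the vectors $\sum_j\ell_jd^j$ are so far apart that the summands of $\Delta\Theta$ indexed by different $\bd$ have no monomial in common. Take for $d^j$ the partition conjugate to $\lambda_j$. The coefficient of $s^{\sum\ell_jd^j}$ in $\Delta\Theta$ is a $\Z[q^{\pm1}]$-combination of the $e_\alpha$, and up to a power of $q$ it is the required function.
\end{proof}

\begin{definition}
A \emph{test} on flags of modules $0=V_0\subset V_1\subset\dots\subset V_m$ consists of a set $A\subset\{0,\dots,m-1\}$ containing $0$, and a condition on the sequence of types of the quotients
\[
V_j/V_{a(j)},\qquad a(j)=\max\{a\in A:a<j\},\qquad1\leq j\leq m.
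\]
We call the $V_a$ with $a\in A\setminus\{0\}$ the \emph{bases} of the test.
\end{definition}

\begin{proposition}\label{test}
Fix a test. For rapidly decreasing $\bl$ there is $f\in\cH$ such that, for every flag $\cV$, the value $f(\cV[\bl])$ is $1$ if $\cV$ passes the test, and $0$ otherwise.
\end{proposition}
\begin{proof}
By linearity we may assume that the test prescribes all the types. We use induction on $|A|$, the case $A=\{0\}$ being Lemma \ref{types}. Let $a=\max A>0$, and put
\[
\mathcal{Q}=(V_{a+1}/V_a\subset\dots\subset V_m/V_a)[\ell_{a+1},\dots,\ell_m],\qquad\nu=\dim\mathcal{Q}.
\]
Let $c=\nu+\ell_{a+1}+\dots+\ell_m$, and let $\cM'$ be the subchain formed by the last $c$ terms of $\cV[\bl]$. It has dimension $\nu+cn_a$, and the quotient is
\[
\cM''=(V_1\subset\dots\subset V_a)[\ell_1,\dots,\ell_{a-1},\ell_a-\nu].
\]
For $\alpha\in\Z_{\geq0}^c$ with sum $\nu$, put $\alpha^+=(\alpha_1+n_a,\dots,\alpha_c+n_a)$. We claim that for every $f''\in\cH$,
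\begin{equation}\label{cut}
(h_{\alpha^+}*f'')(\cV[\bl])=h_\alpha(\mathcal{Q})\,f''(\cM'').
\end{equation}

A subchain on which $h_{\alpha^+}$ is nonzero is killed by $\xi^c$. As the arrows are injective, it lies in $\cM'$, and it equals $\cM'$ for dimension reasons. Next, $h_{\alpha^+}(\cM')$ counts flags of subchains $0=F_0\subset\dots\subset F_c=\cM'$ with steps $\alpha^+$ and $\xi F_b\subset F_{b-1}$. Such a flag satisfies $\xi^{c-b}\cM'\subset F_b\subset\ker\xi^b$. So $F_b$ contains $V_a$ in each of the last $b$ terms and is zero in the others. Reducing modulo $V_a$ gives a flag counted by $h_\alpha(\mathcal{Q})$. Conversely, the arrows of $\mathcal{Q}$ are injective, so the $b$-th member of a flag counted by $h_\alpha(\mathcal{Q})$ lies in the last $b$ terms. Taking its preimage in those terms inverts the construction. This proves \eqref{cut}.

Since $c\geq\nu$, every composition of $\nu$ occurs as some $\alpha$, padded by zeros. By Lemma \ref{types}, a combination of the $h_\alpha(\mathcal{Q})$ checks the types for $j>a$. By induction, a suitable $f''$ checks those for $j\leq a$.
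\end{proof}

The \emph{volume} of a groupoid is the sum of $1/|\aut|$ over its isomorphism classes.

\begin{corollary}\label{volume}
The volume of the groupoid of flags of given dimensions that pass $r$ given tests lies in $\sC_r(r-2)$.
\end{corollary}
\begin{proof}
Choose one $\bl$ for all $r$ tests, and let $f_1,\dots,f_r$ be given by Proposition \ref{test}. The functor $\cV\mapsto\cV[\bl]$ is an equivalence onto the groupoid of injective chains with the repeated dimensions. So the volume has the form $I^{\mathrm{inj}}(f_1,\dots,f_r)$, and Proposition \ref{injective} applies.
\end{proof}

\section{Lattices and matroids}\label{lattices}
\subsection{Matroid strata}
For a subspace $Y\subset k^N$ and $S\subset[N]$, put $\kappa_Y(S)=\dim(Y\cap k^S)$. For a set $\cK$ of functions on the subsets of $[N]$, let $\Gr_\cK$ be the set of $d$-dimensional $Y$ with $\kappa_Y\in\cK$. For $N\geq r$, let $\Gr_\cK(\bp)$ be the set of pairs $(Y,v)$ with $Y\in\Gr_\cK$ and
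\begin{equation}\label{pencil}
v=(v_1,\dots,v_r,0,\dots,0)\in Y\otimes H^0(\cO(1)),\qquad v_i\neq0,\quad v_i(p_i)=0.
\end{equation}

\begin{lemma}\label{matroid}
Let $X$ be an affine scheme of finite type over $\Z$. There are $d$, $N$ and $\cK$ such that $|\Gr_\cK|=(q-1)^{N-1}|X|$ for all $k$. Given a morphism $X\to M_{0,r}$ with $r\geq4$, they can be chosen so that also $|\Gr_\cK(\bp)|=(q-1)^N|X_\bp|$ for all $k$ and $\bp$.
\end{lemma}
\begin{proof}
After introducing extra variables, we may define $X$ by equations of the forms $t_a=1$, $t_at_b=t_c$ and $t_a+t_b=t_c$. These say that the following matrices are singular:
\[
\begin{pmatrix}1&1\\1&t_a\end{pmatrix},\qquad
\begin{pmatrix}1&t_a\\t_b&t_c\end{pmatrix},\qquad
\begin{pmatrix}1&0&t_a\\0&1&t_b\\1&1&t_c\end{pmatrix}.
\]
Choose a $d\times(N-d)$ matrix $A(t)$, with entries among $0$, $1$ and the variables, that contains all of these as submatrices. We require that its first column consist of ones, that it have a row of ones, and that it have a row $(1,t_a,\dots,t_a)$ for each variable.

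Consider a matrix over $k$ whose entries in that column and that row of ones are nonzero. Rescaling rows and columns brings it to a unique matrix in which those entries are $1$. In this normal form, the equality of two entries in a common row or column is the vanishing of a $2\times2$ minor. Hence the rescalings of the matrices $A(t)$, $t\in X(k)$, are singled out by the vanishing of certain minors and the nonvanishing of others, independently of $k$. Each $t$ has $(q-1)^{N-1}$ rescalings. The minors of $A$ are the Pl\"ucker coordinates of the row space $Y$ of $(I_d\,|\,A)$, and $\kappa_Y$ determines which of them vanish. This gives $\cK$.

For the second statement, let $t_4,\dots,t_r$ be the coordinates of the morphism to $M_{0,r}$. Include in $A(t)$ the two rows
\[
(1,1,\dots,1,0,\dots,0),\qquad(1,t_4,\dots,t_r,0,\dots,0),
\]
each with $r-2$ entries before the zeros. Number the coordinates of $k^N$ so that the two corresponding columns of $I_d$ come first, followed by the first $r-2$ columns of $A$. For $A=A(t)$, the space $Y\cap k^{[r]}$ has basis $(1,0,1,1,\dots,1)$, $(0,1,1,t_4,\dots,t_r)$. Let $z$ be the coordinate on $\PP$. The conditions \eqref{pencil} at $0,\infty,1$ force $v$ to be a nonzero multiple of
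\[
(z,\,-1,\,z-1,\,z-t_4,\,\dots,\,z-t_r,\,0,\dots,0).
\]
So there are $q-1$ choices of $v$ if $t$ lies over $\bp$, and none otherwise. Rescaling the coordinates does not change this number.
\end{proof}

\subsection{Lattices}
By a lattice we mean a $k[[x]]$-lattice in $k((x))^N$. For $c\in\Z^N$ and a subspace $Y\subset k^N$, put
\[
\Lambda^c=\bigoplus_ax^{-c_a}k[[x]],\qquad\Lambda(Y)=\Lambda^0+x^{-1}Y.
\]
The relative position $\inv(\Lambda,\Lambda')$ is the weakly decreasing $c$ such that $(\Lambda,\Lambda')$ is $GL_N(k((x)))$-equivalent to $(\Lambda^0,\Lambda^c)$. It determines $\inv(\Lambda',\Lambda)$, and it is the type of $\Lambda'/\Lambda$ when $\Lambda\subset\Lambda'$. Let $\delta=(N,N-1,\dots,1)$, and let $1_S$ be the indicator vector of $S\subset[N]$.

\begin{lemma}\label{lat}
\begin{enumerate}[(i)]
\item The only lattice $\Lambda$ with $\inv(\Lambda^{-\delta},\Lambda)=\delta+1_S$ and $\inv(\Lambda,\Lambda^\delta)=\delta-1_S$ is $\Lambda(k^S)$.
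\item If $e=\dim(Y\cap Y')$, then $\inv(\Lambda(Y'),\Lambda(Y))$ has $\dim Y-e$ entries $1$, has $\dim Y'-e$ entries $-1$, and is otherwise zero.
\item Let $a$ and $a'$ be the least and the greatest element of the support of a line $l\subset k^N$. Then $\inv(\Lambda^{-\delta},\Lambda(l))=\delta+1_{\{a\}}$ and $\inv(\Lambda(l),\Lambda^\delta)=\delta-1_{\{a'\}}$.
\item The index of the common stabilizer of $\Lambda^{-\delta}$ and $\Lambda^\delta$, in the stabilizer of $\Lambda^0$ or of $\Lambda^{-\delta}$, is a unit of $R$.
\item A module $V$ with $N$ Jordan blocks has $q^{N\dim V-N^2}|GL_N|$ embeddings into $k((x))^N/\Lambda^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $\delta\pm1_S$ are partitions with sum $2\delta$, so (i) follows from Fact \ref{hall}. For (ii), choose a basis of $k^N$ adapted to $Y$ and $Y'$. For (iii), replace the $a$-th, respectively the $a'$-th, basis vector by a generator of $l$; this preserves $\Lambda^{-\delta}$, respectively $\Lambda^\delta$.

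The group in (iv) consists of the $g\in GL_N(k[[x]])$ such that $x^{|a-b|}$ divides $g_{ab}$. It acts on $\Lambda^0/x\Lambda^0$ through the diagonal torus and on $\Lambda^{-\delta}/x\Lambda^{-\delta}$ through a Borel subgroup. So both indices are $|GL_N|/(q-1)^N$ times a fixed power of $q$.

In (v) the target is an injective $k[[x]]$-module. There are $q^{N\dim V}$ homomorphisms, and restriction to the socles maps them onto $\Hom(k^N,k^N)$. A homomorphism is injective exactly when this restriction is invertible.
\end{proof}

We now translate between flags and lattices. Fix a lattice $\Lambda_0$ and a large integer $b$. If a flag $V_1\subset\dots\subset V_m$ is embedded in $k((x))^N/\Lambda_0$, write
\begin{equation}\label{dictionary}
V_j=x^{-jb}\Lambda_j/\Lambda_0.
\end{equation}
For $a<j$, the type of $V_j/V_a$ is obtained by adding $(j-a)b$ to each entry of $\inv(\Lambda_a,\Lambda_j)$. Prescribing this relative position therefore amounts to prescribing the type of $V_j/V_a$. The latter condition makes sense for every flag, embedded or not, and for large $b$ it forces $V_j/V_a$ to have $N$ blocks.

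The conditions imposed below bound the entries of each $\inv(\Lambda_0,\Lambda_j)$ and fix their sum, independently of $k$. So for large $b$, every sequence of lattices satisfying them defines by \eqref{dictionary} a flag of fixed dimensions.

\subsection{Proof of Theorem \ref{universal}(ii)}
Every scheme of finite type has a finite stratification by affine schemes. By Lemma \ref{matroid}, it is enough to show that $|\Gr_\cK|\in\sC_r(r-2)$ when $\cK=\{\kappa\}$ and $\kappa$ comes from a $d$-dimensional subspace over some finite field.

Take $\Lambda_0=\Lambda^{-\delta}$. Name the lattices $\Lambda_0,\Lambda_1,\dots,\Lambda_m$, in this order,
\[
\Lambda_-,\quad\Lambda_+,\quad\Lambda_*,\quad(\Lambda_S)_{S\subset[N]}.
\]
For all $S$, impose the conditions
\begin{gather}
\inv(\Lambda_-,\Lambda_+)=2\delta,\quad\inv(\Lambda_-,\Lambda_S)=\delta+1_S,\quad\inv(\Lambda_S,\Lambda_+)=\delta-1_S,\label{frame}\\
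\inv(\Lambda_S,\Lambda_*)=\big(1^{d-\kappa(S)},0,\dots,0,(-1)^{|S|-\kappa(S)}\big),\label{rank}
\end{gather}
where the exponents denote multiplicities. These conditions form three tests, with $A=\{0\}$, $\{0,1\}$ and $\{0,2\}$. Let the other $r-3$ tests impose nothing. By Corollary \ref{volume}, the volume of the flags that pass all the tests lies in $\sC_r(r-2)$.

The first test forces $V_m$ to have $N$ blocks. By Lemma \ref{lat}(v), the volume is, up to a unit of $R$, the number of sequences of lattices satisfying \eqref{frame} and \eqref{rank}. By Lemma \ref{lat}(iv), fixing $\Lambda_+=\Lambda^\delta$ divides this number by a unit. Then \eqref{frame} says that $\Lambda_S=\Lambda(k^S)$ for all $S$. Condition \eqref{rank} for $S=\emptyset$ says that $\Lambda_*=\Lambda(Y)$ with $\dim Y=d$. For the other $S$ it says that $\kappa_Y=\kappa$. So the volume is a unit times $|\Gr_\cK|$.\qed

\subsection{Proof of Theorem \ref{universal}(iii)}
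Now $r\geq4$. By Lemma \ref{matroid}, it is enough to show that $|\Gr_\cK(\bp)|\in\sC_r(r-3)$ for $\cK=\{\kappa\}$ as above, with $d\geq2$. We use diagrams
\begin{equation}\label{diagram}
Z'\xrightarrow{\ v\ }Z\subset V_1\subset\dots\subset V_m,\qquad\dim Z'=1,\quad\dim Z=2,
\end{equation}
in which $v$ is a pencil. Call $v$ \emph{nondegenerate} if its values span $Z$. In that case $xZ=0$, and the images $l_i$ of the maps $v(p_i)$ are distinct lines.

Suppose that for each $i$ we are given a test on the flag $l_i\subset Z\subset V_1\subset\dots\subset V_m$. We claim that the volume of the nondegenerate diagrams passing all $r$ tests lies in $\sC_r(r-3)$. Repeat the terms of \eqref{diagram} according to one rapidly decreasing $\bl$, and choose $f_1,\dots,f_r$ by Proposition \ref{test}. The volume is the nondegenerate part of the resulting sum $I^{\mathrm{inj}}_{\bn,u}(f_1,\dots,f_r)$, and the whole sum lies in $\sC_r(r-3)$ by Proposition \ref{injective}.

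A degenerate pencil is $0$ or $\phi\otimes y$, where $\phi$ is a nonzero homomorphism and $y$ is a nonzero section of $\cO(1)$. Up to scalars, one $y$ vanishes at each $p_i$, and $q+1-r$ vanish at no marked point. The values of the $f_i$ are $R$-combinations of numbers of flags, and they depend on $y$ only through which $y(p_i)$ vanish. So the degenerate part lies in $\Mot(\Z)$, which is contained in $\sC_r(r-3)$ by part (ii). This proves the claim.

We describe the tests through \eqref{dictionary}, now with $\Lambda_0=\Lambda^0$. In an embedded diagram, $l_i$ is a line in $x^{-1}\Lambda^0/\Lambda^0=k^N$, and the type of $V_j/l_i$ corresponds to $\inv(\Lambda(l_i),\Lambda_j)$. Name the lattices $\Lambda_1,\dots,\Lambda_m$, in this order,
\[
\Lambda_-,\quad\Lambda_+,\quad(\Lambda_S)_{S\subset[N]},\quad\Lambda_*,\quad(\Lambda'_S)_{S\subset[N]}.
\]
The $i$-th test has $l_i$ as a base. Tests $1$, $r$ and $2$ each have one more base, namely the module corresponding to $\Lambda_-$, $\Lambda_+$ and $\Lambda_*$ respectively. We impose the following conditions.
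\begin{enumerate}[(a)]
\item Tests $1$ and $r$: condition \eqref{frame} holds for the $\Lambda_S$ and for the $\Lambda'_S$.
\item Test $1$: $\inv(\Lambda_-,\Lambda(l_1))=\delta+1_{\{2\}}$. Test $r$: $\inv(\Lambda_-,\Lambda(l_r))=\delta+1_{\{1\}}$ and $\inv(\Lambda(l_r),\Lambda_+)=\delta-1_{\{r-1\}}$.
\item Test $i$, for $1<i<r$: $\inv(\Lambda(l_i),\Lambda_S)=\inv(\Lambda(l),\Lambda(k^S))$ for all $S$, where $l$ is any line with support $[r]\setminus\{i\}$.
\item Tests $i=2,3$: $\inv(\Lambda(l_i),\Lambda_*)=(1^{d-1},0,\dots,0)$.
\item Test $2$: condition \eqref{rank} holds with $\Lambda'_S$ in place of $\Lambda_S$.
\item Test $3$: $V_m/l_3$ has $N$ blocks.
\end{enumerate}

We first check that a nondegenerate diagram passing these tests can be embedded. By (b), the modules $V_1/l_1$ and $V_1/l_r$ have $N$ blocks and are not isomorphic. If $V_1$ had more than $N$ blocks, then neither $l_1$ nor $l_r$ would lie in $xV_1$. Both lines would be direct summands, and the two quotients would be isomorphic. So $V_1$ has $N$ blocks and $Z=l_1+l_r\subset xV_1$. By (f), $V_m$ has $N$ blocks.

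Choose a basis of $Z'$ and apply Lemma \ref{lat}(v). Up to a unit of $R$, the volume is the number of pairs formed by a nondegenerate $v\in k^N\otimes H^0(\cO(1))$ and a sequence of lattices satisfying (a)--(e). By (c), $\Lambda_\emptyset$ has colength one in both $\Lambda(l_2)$ and $\Lambda(l_3)$, so $\Lambda_\emptyset=\Lambda^0$. By (a) and Lemma \ref{lat}(i), the pair $(\Lambda_-,\Lambda_+)$ then lies in the $GL_N(k[[x]])$-orbit of $(\Lambda^{-\delta},\Lambda^\delta)$. By Lemma \ref{lat}(iv), we may fix it to be this pair at the cost of a unit.

Now (a) says that $\Lambda_S=\Lambda'_S=\Lambda(k^S)$, and (e) says that $\Lambda_*=\Lambda(Y)$ with $\kappa_Y=\kappa$. Condition (d) says that $l_2,l_3\subset Y$, that is, $v\in Y\otimes H^0(\cO(1))$. Condition (c) says that $v(p_i)$ has support $[r]\setminus\{i\}$ for $1<i<r$. Applied to $i=2,3$, it shows that $v_a\neq0$ exactly for $a\leq r$. By Lemma \ref{lat}(iii), condition (b) gives $v_1(p_1)=0$ and $v_r(p_r)=0$. Thus $v$ satisfies \eqref{pencil}. Conversely, every $v$ as in \eqref{pencil} is nondegenerate and satisfies (b)--(d). So the volume is a unit times $|\Gr_\cK(\bp)|$.\qed

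\subsection{Comparison between different groups}
We prove Corollary \ref{classical}. By Theorem \ref{universal}, $|X_\bp|$ is an $R$-combination of finitely many counts for groups $GL_m$ and $r$-admissible cocharacters $\mu$. For part (i), it suffices to express each of these through counts for $G$ when $n\geq m$.

The group $G$ has a standard Levi subgroup $M=GL_m\times\gm^{n-m}$; let $\Pi_M$ be its set of simple roots. Choose a central cocharacter $\zeta$ of $M$ that pairs to large positive integers with the simple roots outside $\Pi_M$. Then $\tilde\mu=\mu+\zeta$ is dominant and $r$-admissible, and $\langle\alpha,\tilde\mu\rangle\geq r-1$ for all positive roots $\alpha$ outside $M$. So the pairs $(x,\xi)$ are the same for $(G,\tilde\mu)$ as for $(GL_m,\mu)$.

By Fact \ref{fixed}, a parabolic subgroup $P\supset\tilde\mu(\gm)$ contains an $M$-conjugate of $T$, and hence contains $\zeta(\gm)$. The conditions on $P$ in the definition of $\cS_{\tilde\mu}$ therefore depend only on $P\cap M$. Applying Fact \ref{fixed} to $\zeta$, and Theorem \ref{formula} to both groups, we get
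\[
|\cT^G_{\tilde\mu}(\bp;\bJ)|=q^{d_{\tilde\mu}-d_\mu}\sum_{w_i\in D_{\Pi_M,J_i}}\big|\cT^{GL_m}_\mu(\bp;\Pi_M\cap w_1J_1,\dots,\Pi_M\cap w_rJ_r)\big|.
\]
Take all $J_i\subset\Pi_M$. If $w_iJ_i\subset\Pi_M$, then $w_iJ_i$ has the same Dynkin type as $J_i$, so the two compositions of $m$ differ by a permutation. By the remark after Fact \ref{hall}, each term in which this holds for all $i$ equals $|\cT^{GL_m}_\mu(\bp;\bJ)|$. There is at least one such term, and all other terms have a smaller total number of simple roots. Induction on $\sum|J_i|$ proves (i).

For (ii), apply (i) with $r=3$ to $X=\operatorname{Spec}\Z[t]/(t^3-2)$. Suppose that each of the finitely many counts involved is polynomial on residue classes in large characteristic. Then, for some multiple $c$ of $3$, the number $|X|$ is a rational function of $q$ on the large primes $q\equiv1\pmod c$. But $2$ is not a cube in any cyclotomic field. By the Chebotarev density theorem, $|X|$ takes each of the values $0$ and $3$ on infinitely many such primes, a contradiction.\qed

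\end{document}
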